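\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expt}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Join-the-Shortest Queue Diffusion in the Halfin--Whitt Regime:\\ A Short Proof of the Tail and Extrema Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Halfin--Whitt regime with parameter $\beta>0$, a large system of parallel queues under Join-the-Shortest Queue routing is described by a degenerate reflected diffusion in the plane. Banerjee and Mukherjee (2019) proved that in steady state its first coordinate has a Gaussian tail and its second an exponential tail, and they found the order of growth of its extrema. Their proof uses regenerative cycles and a long sequence of hitting time estimates.

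We give a short, self-contained proof of both theorems. The upper bounds come from the exponential of a quadratic polynomial. The lower bounds come from composing one-dimensional scale functions with two polynomials of degree at most two. The argument also identifies the exact tail exponents, $1/2$ and $\beta$, and the exact growth constants of the extrema.
\end{abstract}

\section{Introduction}
Fix $\beta>0$ and a standard Brownian motion $W$. This paper concerns the solution in $(-\infty,0]\times[0,\infty)$ of
\begin{equation}\label{eq:jsq}
\begin{split}
Q_1(t)&=Q_1(0)+\sqrt2\,W(t)-\beta t+\int_0^t\big(Q_2(s)-Q_1(s)\big)\,\dif s-L(t),\\
Q_2(t)&=Q_2(0)-\int_0^tQ_2(s)\,\dif s+L(t),
\end{split}
\end{equation}
where $L$ is continuous and nondecreasing, starts at zero, and grows only when $Q_1=0$. We study the tails of its stationary law and the extreme values of its paths.

The equation comes from load balancing. Suppose that $N$ unit-rate exponential servers have separate queues, and that tasks arrive in a Poisson stream of rate $N-\beta\sqrt N$, the scaling of Halfin and Whitt~\cite{HW81}. Each task is sent to a shortest queue. Eschenfeldt and Gamarnik~\cite{EG18} showed that the number of idle servers and the number of servers with a waiting task, both divided by $\sqrt N$, converge on bounded time intervals to $(-Q_1,Q_2)$. Braverman~\cite{Br20} proved that the steady states converge too and that the diffusion is exponentially ergodic. His Lyapunov function is built from the trajectories of the fluid model.

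The stationary tails and the extrema were analyzed by Banerjee and Mukherjee~\cite{BM19}, who refined the tail bounds for small and large $\beta$ in~\cite{BM20}. They cut the path into regenerative cycles and estimate the length of a cycle and the fluctuations of both coordinates within it. This takes more than twenty lemmas, largely because $Q_2$ receives noise only through $L$. The closest later work known to us is that of Pang and You~\cite{PY26}, who replace $W$ by a one-sided stable process of index in $(1,2)$. For that model they construct an explicit Lyapunov function, and they use regeneration to find the queue tail together with its prefactor. Idleness has a power-law tail there, and the Brownian case lies outside their assumptions.

The proof given here needs no estimates on cycles. For the upper bounds, observe that $L$ does not appear in the differential of $Q_1+Q_2$ or in that of $Q_1^2$. A single computation shows that
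\[
\exp\big(\theta(Q_1+Q_2)+\gamma Q_1^2\big)
\]
is a Lyapunov function for suitable $\theta$ and $\gamma$. For the lower bounds we use
\[
Q_1+Q_2\le Q_2\qquad\text{and}\qquad -Q_1-\varepsilon Q_2^2\le -Q_1 .
\]
The process $Q_1+Q_2$ has drift at least $-\beta$. The process $-Q_1-\varepsilon Q_2^2$ is unaffected by $L$ while it is positive, and its drift is then at least that of an Ornstein--Uhlenbeck process, however large $Q_2$ may be. Each of these drift inequalities gives both a stationary estimate and an almost sure one.

Several ingredients are borrowed. The drift bound for $Q_1+Q_2$ is used in \cite[Lemma~5.4]{BM19}. Our proof of ergodicity uses the observation in \cite[Lemma~3.1]{BM19} that $Q_1=0$ whenever $Q_2$ reaches a level from below. Correcting $\e^{\theta(Q_1+Q_2)}$ by a function of idleness that is flat at the boundary is the design of \cite[Section~3.2]{PY26}. The correction there is additive, while ours is a Gaussian factor. The passage from a drift inequality to moment bounds is the Foster--Lyapunov method~\cite{MT93}. For earlier martingale approaches to lower bounds on invariant laws see~\cite{AI99,BrM24}, and for almost sure bounds on paths see~\cite{MVW08}. We prove everything that we use from these sources.

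Section~\ref{sec:main} states the two theorems. Section~\ref{sec:test} introduces the test functions and states three auxiliary propositions, which are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}
The diffusion~\eqref{eq:jsq} has a unique stationary distribution $\pi$. This is due to Braverman~\cite{Br20}, and Proposition~\ref{prop:erg} below gives an independent proof. Write $(Q_1(\infty),Q_2(\infty))$ for a random vector with law $\pi$. The first theorem describes its tails.

\begin{theorem}\label{th:tail}
Let $\beta>0$, $\gamma\in(0,1/2)$ and $\theta\in(0,\beta)$. There are positive constants $c,d$ depending only on $\beta$, and $C$ depending only on $\beta,\gamma,\theta$, such that for all $x,y\ge0$,
\begin{align}
c\,\e^{-(x+d)^2/2}&\le\pi\big(Q_1(\infty)<-x\big)\le C\e^{-\gamma x^2},\label{eq:tail1}\\
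c\,\e^{-\beta y}&\le\pi\big(Q_2(\infty)>y\big)\le C\e^{-\theta y}.\label{eq:tail2}
\end{align}
In particular,
\[
\lim_{x\to\infty}\frac{\log\pi(Q_1(\infty)<-x)}{x^2}=-\frac12,\qquad
\lim_{y\to\infty}\frac{\log\pi(Q_2(\infty)>y)}{y}=-\beta .
\]
\end{theorem}

\begin{remark}
Theorem~2.1 of~\cite{BM19} states that, for large $x$ and $y$ and up to factors depending only on $\beta$, the first tail lies between $\e^{-C_1x^2}$ and $\e^{-C_2x^2}$ and the second between $\e^{-D_1\beta y}$ and $\e^{-D_2\beta y}$. Here $C_1,C_2,D_1,D_2>0$ do not depend on $\beta$. To recover this, take $\gamma=1/4$ and $\theta=\beta/2$, and use $(x+d)^2/2\le x^2+d^2$. We obtain $C_1=1$, $C_2=1/4$, $D_1=1$ and $D_2=1/2$, for all $x,y\ge0$.
\end{remark}

The second theorem gives the growth of the extreme values.

\begin{theorem}\label{th:extrema}
For every $\beta>0$ and every initial state, almost surely,
\[
\liminf_{t\to\infty}\frac{Q_1(t)}{\sqrt{\log t}}=-\sqrt2,\qquad
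\limsup_{t\to\infty}\frac{Q_2(t)}{\log t}=\frac1\beta .
\]
\end{theorem}

\begin{remark}
This contains Theorem~2.2 of~\cite{BM19}, which places the two limits in $[-2\sqrt2,-1]$ and $[1/\beta,\,2/(\mathcal C^*\beta)]$ for an absolute constant $\mathcal C^*>0$.
\end{remark}

\section{Test function view of the diffusion}\label{sec:test}
Put $X=-Q_1$ and $Y=Q_2$. The process $Z=(X,Y)$ lives in $E=[0,\infty)^2$ and satisfies
\begin{equation}\label{eq:XY}
\dif X=(\beta-X-Y)\,\dif t-\sqrt2\,\dif W+\dif L,\qquad \dif Y=-Y\,\dif t+\dif L .
\end{equation}
The equation has a unique continuous adapted solution from each initial state \cite[Lemma~1]{EG18}. This is the only fact about the model that we take from the literature. Skorokhod's formula reads
\[
L(t)=\sup_{s\le t}\Big(\sqrt2\,W(s)-X(0)-\beta s+\int_0^s\big(X(r)+Y(r)\big)\,\dif r\Big)^+ .
\]
Hence, for two solutions driven by the same $W$, the largest $\ell^1$ distance $D(t)$ between them on $[0,t]$ satisfies $D(t)\le3D(0)+4\int_0^tD(s)\,\dif s$. By Gronwall's inequality the solution is continuous in its initial state. So $Z$ is Feller, and therefore strong Markov. We write $\prob_z,\expt_z$ for the process started at $z\in E$, and $\pi(f)$ for $\int f\,\dif\pi$.

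Call $f\in C^2(\R^2)$ \emph{admissible} if $f_x(0,y)+f_y(0,y)=0$ for all $y\ge0$. For such $f$ the $\dif L$ term in It\^o's formula vanishes, which leaves
\begin{equation}\label{eq:ito}
f(Z(t))=f(Z(0))+\int_0^t\cA f(Z(s))\,\dif s-\sqrt2\int_0^tf_x(Z(s))\,\dif W(s),
\end{equation}
where
\[
\cA f=f_{xx}+(\beta-x-y)f_x-yf_y .
\]
All our upper bounds rest on the following computation.

\begin{lemma}\label{lem:V}
Let $V(x,y)=\exp\big(\theta(y-x)+\gamma x^2\big)$, where $0<\gamma<1/2$ and either
\[
\text{\normalfont(a)}\quad\theta=0,\qquad\text{or}\qquad
\text{\normalfont(b)}\quad 0<\theta<\beta\ \text{ and }\ 2\gamma<\theta(\beta-\theta).
\]
Then $V$ is admissible, and there are $K,\lambda>0$ such that $\cA V\le K-\lambda V$ on $E$.
\end{lemma}

\begin{proof}
We have $V_x=(2\gamma x-\theta)V$ and $V_y=\theta V$. Thus $V$ is admissible, and
\begin{align*}
\frac{\cA V}{V}&=2\gamma+(2\gamma x-\theta)^2+(\beta-x-y)(2\gamma x-\theta)-\theta y\\
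&=2\gamma-\theta(\beta-\theta)+x\Big[\theta+2\gamma(\beta-2\theta)-2\gamma(1-2\gamma)x-2\gamma y\Big].
\end{align*}
In case (a), take $\lambda=1$. Then $\cA V+V\le\big(2+\beta x-2\gamma(1-2\gamma)x^2\big)\e^{\gamma x^2}$, which is bounded above. In case (b), take $\lambda=\theta(\beta-\theta)-2\gamma$. The square bracket is negative outside a bounded subset of $E$. The continuous function $\cA V+\lambda V$ is therefore nonpositive outside that subset, and so is bounded above.
\end{proof}

We record that
\begin{equation}\label{eq:Vsize}
\log V=\gamma x^2\quad\text{in case (a)},\qquad
\log V\ge\theta y-\frac{\theta^2}{4\gamma}\quad\text{in case (b)}.
\end{equation}
In case (b), moreover, $V$ has compact sublevel sets in $E$.

\begin{proposition}\label{prop:upper}
Let $V,K,\lambda$ be as in Lemma~\ref{lem:V}, and let $z\in E$.
\begin{itemize}
\item[\normalfont(i)] $\expt_zV(Z(t))\le\e^{-\lambda t}V(z)+K/\lambda$ for all $t\ge0$.
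\item[\normalfont(ii)] $\pi(V)\le K/\lambda$ for every stationary distribution $\pi$.
\item[\normalfont(iii)] $\limsup_{t\to\infty}\log V(Z(t))/\log t\le1$, $\prob_z$-almost surely.
\end{itemize}
\end{proposition}

The same function yields ergodicity. From now on we regard $\pi$ as a law on $E$.

\begin{proposition}\label{prop:erg}
The process $Z$ has a unique stationary distribution $\pi$. For every bounded measurable $f$ and every $z\in E$,
\[
\lim_{t\to\infty}\frac1t\int_0^tf(Z(s))\,\dif s=\pi(f),\qquad\prob_z\text{-almost surely}.
\]
\end{proposition}

Both propositions are proved in Section~\ref{sec:upper}. The next one, proved in Section~\ref{sec:lower}, supplies all the lower bounds. It compares $u(Z)$ with a one-dimensional diffusion in the potential $\Psi$.

\begin{proposition}\label{prop:lower}
Let $\Psi\in C^1(\R)$ be nondecreasing on $[0,\infty)$, with $\Psi(r)/\log r\to\infty$ as $r\to\infty$. Let $u\in C^2(\R^2)$ satisfy $\pi(u>0)>0$. Suppose that at every point $(x,y)\in E$ where $u>0$,
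\begin{equation}\label{eq:u}
|u_x|=1,\qquad \cA u\ge-\Psi'(u),\qquad\text{and}\qquad u_x+u_y=0\ \text{ if }x=0 .
\end{equation}
\begin{itemize}
\item[\normalfont(i)] There are $a,c>0$ such that $\pi(u>r)\ge c\,\e^{-\Psi(r+a)}$ for all $r\ge0$.
\item[\normalfont(ii)] For every $z\in E$, $\limsup_{t\to\infty}\Psi\big(u(Z(t))^+\big)/\log t\ge1$, $\prob_z$-almost surely.
\end{itemize}
\end{proposition}

\section{Analysis of the Lyapunov function}\label{sec:upper}
This section proves Propositions~\ref{prop:upper} and~\ref{prop:erg}. Recall that, by Fatou's lemma, a local supermartingale with a deterministic initial value is a supermartingale if it is bounded below by a constant on each bounded time interval.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(i) By~\eqref{eq:ito} and Lemma~\ref{lem:V}, $\e^{\lambda t}\big(V(Z(t))-K/\lambda\big)$ is a supermartingale. Take expectations.

(ii) For $n\ge1$, stationarity and (i) give
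\[
\pi(V\wedge n)=\int\expt_z\big[V(Z(t))\wedge n\big]\,\pi(\dif z)
\le\int\big(\e^{-\lambda t}V(z)+K/\lambda\big)\wedge n\ \pi(\dif z).
\]
Let $t\to\infty$ by bounded convergence, and then $n\to\infty$ by monotone convergence.

(iii) Since $\cA V\le K$, the process $V(Z(t))+K(n+1-t)$ is a nonnegative supermartingale on $[0,n+1]$. For $\delta>0$, the maximal inequality on $[n,n+1]$ and (i) give
\[
\prob_z\Big(\sup_{n\le t\le n+1}V(Z(t))>n^{1+\delta}\Big)\le\frac{V(z)+K/\lambda+K}{n^{1+\delta}} .
\]
Apply the Borel--Cantelli lemma, and let $\delta\downarrow0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:erg}]
Fix $V$ as in case (b) of Lemma~\ref{lem:V}. By Proposition~\ref{prop:upper}(i), the laws of $Z(t)$, $t\ge0$, under $\prob_z$ are tight. A Feller process with this property has a stationary distribution, by the Krylov--Bogoliubov theorem.

Next we find a point that is hit from every initial state $z$. By~\eqref{eq:Vsize} there is $B>0$ such that $\cA V\le-1$ whenever $y\ge B$. Let $\sigma=\inf\{t\ge0:Y(t)\le B\}$. Then $V(Z(t\wedge\sigma))+t\wedge\sigma$ is a supermartingale, so $\expt_z\sigma\le V(z)<\infty$. The process $S=Y-X$ satisfies $\dif S=(Y-\beta-S)\,\dif t+\sqrt2\,\dif W$. Since $X,Y\ge0$, variation of constants gives
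\[
Y(t)\ge S(t)\ge-|S(0)|-\beta+\sqrt2\int_0^t\e^{s-t}\,\dif W(s).
\]
The last term is an Ornstein--Uhlenbeck process, which is recurrent on $\R$. Hence $\limsup_{t\to\infty}Y(t)=\infty$, and $T=\inf\{t\ge\sigma:Y(t)=B+1\}$ is almost surely finite. If $X(T)$ were positive, then $L$ would be constant and $Y$ decreasing near $T$. This is impossible, since $Y<B+1$ on $[\sigma,T)$. Thus $Z(T)=(0,B+1)$.

Now let $F=\limsup_{t\to\infty}t^{-1}\int_0^tf(Z(s))\,\dif s$. This bounded functional of the path is unchanged by time shifts. By the strong Markov property at $T$,
\[
\expt_zF=\expt_{(0,B+1)}F=:\mu\qquad\text{for every }z\in E .
\]
The Markov property then gives $\expt_z[F\mid Z(s),\,s\le t]=\mu$ for all $t$. By martingale convergence, $F=\mu$ almost surely under every $\prob_z$. If the process is started from a stationary distribution $\pi$, Birkhoff's theorem says that the time averages converge almost surely to a limit with mean $\pi(f)$. Hence $\pi(f)=\mu$, and this determines $\pi$. Applying the same argument to $-f$ identifies the lower limit of the time averages.
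\end{proof}

\section{Analysis of the scale functions}\label{sec:lower}
A one-dimensional diffusion with generator $g''-\Psi'g'$ has scale function $\int\e^{\Psi}$. We prove Proposition~\ref{prop:lower} by inserting a cutoff into this integral and composing the result with $u$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\chi:\R\to[0,1]$ be a $C^1$ function vanishing on $(-\infty,0]$, and put
\[
f(x,y)=\int_0^{u(x,y)}\chi(v)\,\e^{\Psi(v)}\,\dif v .
\]
This is a nonnegative $C^2$ function, which vanishes together with its first and second derivatives where $u\le0$. By~\eqref{eq:u}, $f$ is admissible, and on $E$ we have $|f_x|=\chi(u)\e^{\Psi(u)}$ and
\[
\cA f=\e^{\Psi(u)}\Big[\chi'(u)+\chi(u)\big(\Psi'(u)+\cA u\big)\Big]\ge\chi'(u)\,\e^{\Psi(u)} .
\]
Writing $U(t)=u(Z(t))$, we obtain from~\eqref{eq:ito} that
\begin{equation}\label{eq:sub}
\int_0^t\chi'(U(s))\,\e^{\Psi(U(s))}\,\dif s\le f(Z(t))-f(Z(0))+\sqrt2\int_0^tf_x(Z(s))\,\dif W(s).
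\end{equation}
Choose $a>0$ with $\pi(0<u<a)>0$. Fix $\eta\in C^1(\R)$ with $\eta=0$ on $(-\infty,0]$, $\eta'>0$ on $(0,a)$, and $\eta=1$ on $[a,\infty)$. The function $h=\eta'(u)\e^{\Psi(u)}$ is bounded and nonnegative, and $m:=\pi(h)>0$.

\medskip\noindent
(i) Take $\chi(v)=\eta(v)-\eta(v-r)$. It has compact support, so $f$ and $f_x$ are bounded on $E$. Start the process from $\pi$ and take expectations in~\eqref{eq:sub} at $t=1$. The right side has mean zero, so $\pi\big(\chi'(u)\e^{\Psi(u)}\big)\le0$. Since $\eta'(u-r)$ vanishes unless $r<u<r+a$, this yields
\[
m\le\pi\big(\eta'(u-r)\,\e^{\Psi(u)}\big)\le\|\eta'\|_\infty\,\e^{\Psi(r+a)}\,\pi(u>r).
\]
This is (i), with $c=m/\|\eta'\|_\infty$.

\medskip\noindent
(ii) Take $\chi=\eta$. The left side of~\eqref{eq:sub} is now $H(t)=\int_0^th(Z(s))\,\dif s$, and $H(t)/t\to m$ almost surely by Proposition~\ref{prop:erg}. For integers $n>u(z)^+$, let $\tau_n=\inf\{t\ge0:U(t)=n\}$. Up to time $\tau_n$ we have $0\le f(Z)\le n\e^{\Psi(n)}$ and $|f_x(Z)|\le\e^{\Psi(n)}$. Take expectations in~\eqref{eq:sub} at time $t\wedge\tau_n$ and let $t\to\infty$, to get
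\[
\expt_zH(\tau_n)\le n\e^{\Psi(n)} .
\]
As $H(\infty)=\infty$, each $\tau_n$ is almost surely finite. Also $\tau_n\to\infty$, because $U$ is continuous. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $n$,
\[
\tfrac12m\,\tau_n\le H(\tau_n)\le n^3\e^{\Psi(n)} .
\]
Therefore $\log\tau_n\le(1+o(1))\Psi(n)$. Since $U(\tau_n)=n$, this proves (ii).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
The two theorems use the same test functions, so we prove them together. Since $\pi$ is determined by $\beta$, constants chosen in terms of $\pi$ depend only on $\beta$.

\begin{proof}[Proof of Theorems~\ref{th:tail} and~\ref{th:extrema}]
\emph{Upper bounds.} Case (a) of Lemma~\ref{lem:V} allows every $\gamma\in(0,1/2)$. Case (b) allows every $\theta\in(0,\beta)$, provided the coefficient of $x^2$ is taken small enough. By~\eqref{eq:Vsize} and Proposition~\ref{prop:upper}(ii), the functions $\e^{\gamma x^2}$ and $\e^{\theta y}$ are thus $\pi$-integrable for all such $\gamma$ and $\theta$. Markov's inequality gives the upper bounds in~\eqref{eq:tail1} and~\eqref{eq:tail2}. Likewise, Proposition~\ref{prop:upper}(iii), with $\gamma\uparrow1/2$ and $\theta\uparrow\beta$ along sequences, gives almost surely
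\[
\limsup_{t\to\infty}\frac{X(t)}{\sqrt{\log t}}\le\sqrt2,\qquad
\limsup_{t\to\infty}\frac{Y(t)}{\log t}\le\frac1\beta .
\]

\medskip\noindent
\emph{Lower bounds for $Y$.} Let $u=y-x+b$, with $b>0$ so large that $\pi(u>0)>0$. Then $u_x=-1$, $u_x+u_y=0$ and $\cA u=x-\beta\ge-\beta$. So Proposition~\ref{prop:lower} applies with $\Psi(r)=\beta r$. Since $u^+\le y+b$ on $E$, it gives
\[
\pi(Y>r)\ge c\,\e^{-\beta(r+a+b)}\quad(r\ge0),\qquad
\limsup_{t\to\infty}\frac{Y(t)}{\log t}\ge\frac1\beta\quad\text{almost surely}.
\]

\medskip\noindent
\emph{Lower bounds for $X$.} First, $\pi(X>0)>0$. Otherwise the continuous stationary process $X$ would vanish identically, whereas its quadratic variation is $2t$. The subsets $\{x>\varepsilon y^2\}$ of $E$ increase to $\{x>0\}$ as $\varepsilon\downarrow0$. We may therefore fix $\varepsilon>0$ such that $u=x-\varepsilon y^2$ satisfies $\pi(u>0)>0$. Here $u_x=1$, and the last condition in~\eqref{eq:u} is vacuous because $u>0$ forces $x>0$. With $\kappa=1/(4\varepsilon)$,
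\[
\cA u=\beta-x-y+2\varepsilon y^2=\beta-u+(\varepsilon y^2-y)\ge-(u+\kappa).
\]
So Proposition~\ref{prop:lower} applies with $\Psi(r)=(r+\kappa)^2/2$. Since $u^+\le x$ on $E$, it gives, with new constants $a,c>0$,
\[
\pi(X>r)\ge c\,\e^{-(r+a+\kappa)^2/2}\quad(r\ge0),\qquad
\limsup_{t\to\infty}\frac{X(t)}{\sqrt{\log t}}\ge\sqrt2\quad\text{almost surely}.
\]

As $(Q_1,Q_2)=(-X,Y)$, we have proved~\eqref{eq:tail1}, \eqref{eq:tail2} and Theorem~\ref{th:extrema}. The two limits in Theorem~\ref{th:tail} follow by taking logarithms and letting $\gamma\uparrow1/2$ and $\theta\uparrow\beta$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AI99}
S.~Aspandiiarov and R.~Iasnogorodski.
Asymptotic behaviour of stationary distributions for countable Markov chains, with some applications.
\emph{Bernoulli} 5 (1999), 535--569.

\bibitem{BM19}
S.~Banerjee and D.~Mukherjee.
Join-the-shortest queue diffusion limit in Halfin--Whitt regime: Tail asymptotics and scaling of extrema.
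\emph{Ann. Appl. Probab.} 29 (2019), 1262--1309. Statement numbers refer to arXiv:1803.03306.

\bibitem{BM20}
S.~Banerjee and D.~Mukherjee.
Join-the-shortest queue diffusion limit in Halfin--Whitt regime: Sensitivity on the heavy-traffic parameter.
\emph{Ann. Appl. Probab.} 30 (2020), 80--144.

\bibitem{Br20}
A.~Braverman.
Steady-state analysis of the join-the-shortest-queue model in the Halfin--Whitt regime.
\emph{Math. Oper. Res.} 45 (2020), 1069--1103.

\bibitem{BrM24}
M.~Bre\v{s}ar and A.~Mijatovi\'c.
Subexponential lower bounds for $f$-ergodic Markov processes.
arXiv:2403.14826 (2024).

\bibitem{EG18}
P.~Eschenfeldt and D.~Gamarnik.
Join the shortest queue with many servers. The heavy-traffic asymptotics.
\emph{Math. Oper. Res.} 43 (2018), 867--886.

\bibitem{HW81}
S.~Halfin and W.~Whitt.
Heavy-traffic limits for queues with many exponential servers.
\emph{Oper. Res.} 29 (1981), 567--588.

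\bibitem{MVW08}
M.~V. Menshikov, M.~Vachkovskaia and A.~R. Wade.
Asymptotic behaviour of randomly reflecting billiards in unbounded tubular domains.
\emph{J. Stat. Phys.} 132 (2008), 1097--1133.

\bibitem{MT93}
S.~P. Meyn and R.~L. Tweedie.
Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes.
\emph{Adv. Appl. Probab.} 25 (1993), 518--548.

\bibitem{PY26}
G.~Pang and W.~You.
Exponential ergodicity and invariant distribution of a degenerate reflected SDE with stable noise.
arXiv:2610.39471 (2026).

\end{thebibliography}

\end{document}
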